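\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\Id{\mathrm{Id}}
\def\div{\mathrm{div}}
\def\tr{\mathrm{tr}}
\def\Pe{\mathrm{Pe}}
\def\cP{\mathcal{P}}
\def\cO{\mathcal{O}}
\def\cF{\mathcal{F}}
\def\cR{\mathcal{R}}
\def\ee{\mathbf{e}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\par\medskip\noindent{\it #1}\par\noindent}

\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}

\title{Periodic long-time behaviour of sheared nematic polymers:
sharp range of parameters, higher dimensions, and the model without closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the nonlinear Fokker-Planck equation that He, Le Bris and Leli\`evre
associated with the Doi closure for rigid polymers in a shear flow. In dimension
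two, we show that it never has more than one periodic orbit, and we find the
exact set of parameters for which this orbit attracts generic solutions. This
set contains arbitrarily large P\'eclet numbers. In every higher dimension, for
weak shear in the tumbling regime, we prove that generic solutions converge to a
kayaking periodic solution. We finally treat the Maier-Saupe model without
closure, for weak shear, in dimensions two and three.
\end{abstract}

\section{Introduction}

In~\cite{HLL}, He, Le Bris and Leli\`evre introduced a nonlinear Fokker-Planck
equation for rigid polymers whose second moment, the conformation tensor, obeys
the quadratic closure of Doi~\cite{Doi}. In a shear flow the model has three
parameters: the P\'eclet number $\Pe$, the shape parameter $a$ and the
concentration $N$. Building on the work of Lee, Forest and Zhou~\cite{LFZ}, they
proved exponential convergence in relative entropy to a time-periodic solution.
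Their result requires that the dimension be two, that $|a|<1$ and
$N>1/(1-a^2)$, that $\Pe$ be small, that the solution be regular, and that the
initial conformation tensor lie in a suitable annulus. They left open the case of
higher dimensions and that of the original Maier-Saupe model, without closure.

The purpose of this article is to determine which of these restrictions are
needed, and to address the two open cases.

We begin with dimension two, where we treat all values of the parameters. We show
that there is at most one periodic orbit, and that it is always hyperbolic and
attracting. We then give an explicit threshold $\Pe_c(a,N)\in[0,+\infty]$. For
$\Pe<\Pe_c$, every solution converges exponentially fast to the periodic one,
unless its initial conformation tensor equals one particular matrix. For
$\Pe\ge\Pe_c$, an open set of solutions converges to a steady state. The
threshold is positive exactly when $|a|<1$ and $N>1/(1-a^2)$. For $0<|a|<1$ it is
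infinite exactly when
\begin{equation}\label{eq:allPe}
N\ge\frac{2+a^2}{(1-a^2)(2-a^2)},
\end{equation}
and thus as soon as $N\ge3/(1-a^2)$. No regularity is required of the initial
probability measure.

We next turn to higher dimensions and to the original model, in the weak shear
regime of~\cite{HLL}. Here the Poincar\'e-Bendixson Theorem is no longer
available. We reduce both models, for generic initial data, to an equation for
the mean direction of the rods, called the director. At first order in $\Pe$ the
director describes a continuum of closed orbits, the Jeffery orbits, and the
long-time behaviour is decided at second order. Three motions compete:
\emph{tumbling} in the shear plane, \emph{log-rolling}, which is a steady state
orthogonal to that plane, and \emph{kayaking}, which is a periodic motion out of
the plane. For the approximate model in any dimension $d\ge3$, we prove that
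generic solutions converge to a kayaking solution, which we locate explicitly.
For the original model, we prove generic convergence to a periodic solution if
$d=2$, and to a periodic or steady solution if $d=3$. At high concentration, the
two attractors of the original three-dimensional model are tumbling and
log-rolling. The closure therefore selects the wrong motion in this regime.

Several earlier works are close to this second part. The first order equation for
the director is due to Kuzuu and Doi~\cite{KD}. It was justified on bounded
intervals of the slow time by Wang, Zhang and Zhang~\cite{WZZ}; see
also~\cite{ZZ,ZW} for weak shear expansions. The selection among Jeffery orbits
was studied formally and numerically, notably in~\cite{LO,FWZ}. Chillingworth,
Forest, Lauterbach and Wulff~\cite{CFLW} proved the existence and local stability
of kayaking orbits for three-dimensional tensor models when the strain is small
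compared with the vorticity, which here means that $a$ is small. The idea of
combining symmetry with a second order expansion is found there. Our results
cover the whole tumbling range of $a$, are global in the initial condition, and
include the kinetic equation. In dimension two, the original model is an active
rotator model, for which Giacomin, Pakdaman, Pellegrin and Poquet~\cite{GPPP}
obtained a locally stable periodic solution by an invariant manifold argument. In
that particular case we only add that its basin is dense.

In summary, the main results are Proposition~\ref{prop:CV} for the approximate
model and Proposition~\ref{prop:orig} for the original one. We do not treat
strong shear when $d\ge3$, nor for the original model. In dimension three some
restriction on the parameters is to be expected, since simulations of both
kinetic and tensor models show chaotic motions~\cite{GKCM,FW}.

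\section{The original model and its closure}

\subsection{The Maier-Saupe model in a shear flow}

Let $d\ge2$, $N>0$, $a\in\R$ and $\Pe>0$. With $(\ee_j)$ the canonical basis of
$\R^d$, the flow is described by
\begin{equation}\label{eq:kappa}
\kappa=\frac{\Pe}{2}(\Omega+aD),\qquad
\Omega=\ee_1\otimes\ee_2-\ee_2\otimes\ee_1,\qquad
D=\ee_1\otimes\ee_2+\ee_2\otimes\ee_1 .
\end{equation}
We write $A:B=\tr(AB^T)$ and $M[f]=\int x\otimes x\,f$. For a unit vector $x$, we
set $\Pi_x=\Id-x\otimes x$. The original model is the following equation for a
probability density on the sphere $S^{d-1}$:
\begin{equation}\label{eq:orig}
\partial_tf=\Delta f-\div\big(f\,\Pi_x(\kappa+4NM[f])x\big).
\end{equation}

\subsection{The approximate model}

The model of~\cite{HLL} is posed in $\R^d$:
\begin{equation}\label{eq:FP}
\begin{gathered}
\partial_t\psi=\Delta\psi+\div\big(K(M[\psi])x\,\psi\big),\\
K(M)=-\kappa-4NM+(\kappa:M+4N\,M:M+d)\,\Id .
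\end{gathered}
\end{equation}
The initial condition is any probability measure with $\tr M[\psi(0)]=1$. By a
solution we mean the law of $X_t$, where $dX_t=-K(M(t))X_t\,dt+\sqrt2\,dB_t$ and
$M(t)=\E(X_t\otimes X_t)$. The conformation tensor $M(t)$ solves
\begin{equation}\label{eq:M}
\dot M=-K(M)M-MK(M)^T+2\,\Id .
\end{equation}
Conversely, consider the solution to~\eqref{eq:M} starting from a nonnegative
symmetric matrix of trace one. Its trace remains one, because
$\frac d{dt}\tr M=2(\kappa:M+4N\,M:M+d)(1-\tr M)$. If $\dot L=-K(M)L$ and
$L(0)=\Id$, then
\begin{equation}\label{eq:duhamel}
M(t)=L(t)M(0)L(t)^T+C(t),\qquad
C(t)=2L(t)\Big(\int_0^tL(s)^{-1}L(s)^{-T}ds\Big)L(t)^T .
\end{equation}
Hence $0<M(t)\le\Id$ for $t>0$, and the solution is global. Since $K(M)$ is
bounded, we also have $M(t)\ge c\,\Id$ for $t\ge1$, with $c>0$ uniform for
bounded $\kappa$. In particular~\eqref{eq:FP} has a unique global solution.

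Throughout, periodic orbits and periodic solutions are non-constant. We say that
$u$ \emph{converges exponentially fast} to a periodic or steady solution
$u_\infty$ if $\|u(t)-u_\infty(t+t_0)\|\le Ce^{-\nu t}$ for some $C,\nu>0$ and
some phase $t_0$.

\subsection{A rewriting in dimension two}

For $d=2$, set $z=M_{11}-M_{22}+2iM_{12}$, which ranges over the closed unit
disc, and
$$\mu=1-\frac1N,\qquad\omega=\frac{\Pe}{4N},\qquad\sigma=a\omega .$$
In the time variable $4Nt$, equation~\eqref{eq:M} becomes
\begin{equation}\label{eq:z}
\dot z=(g(z)-i\omega)z+i\sigma,\qquad g(z)=\mu-|z|^2-\sigma\,\mathrm{Im}\,z .
\end{equation}
This vector field points strictly inwards on the unit circle.

We now define the threshold. If $a^2\ge\mu$, we set $\Pe_c=0$. If $a^2<\mu$, the
polynomial $\rho^2-(4-\mu)\rho+2\mu$ has exactly one root $\rho_H$ in $(0,1)$,
and $\rho_H<\mu$. We then set
\begin{equation}\label{eq:Pec}
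\Pe_c=4N\inf_{\rho_H\le\rho<a^2}\ \frac{\mu-\rho}{1-\rho}\sqrt{\frac{\rho}{a^2-\rho}}
\ \in(0,+\infty].
\end{equation}
Thus $\Pe_c=+\infty$ if and only if $a^2\le\rho_H$, which is
condition~\eqref{eq:allPe}.

\section{The conformation tensor in dimension two}

\begin{prop}\label{prop:2d}
Let $d=2$, $N>0$, $a\in\R$ and $\Pe>0$.
\begin{itemize}
\item[(i)] Equation~\eqref{eq:M} has at most one periodic orbit. If it exists,
this orbit is hyperbolic and attracting.
\item[(ii)] If $\Pe<\Pe_c$, there is exactly one equilibrium $M_*$, the periodic
orbit exists, and every solution with $M(0)\ne M_*$ converges to it exponentially
fast.
\item[(iii)] If $\Pe\ge\Pe_c$, some equilibrium attracts a nonempty open set of
initial conditions. If there is only one equilibrium, it attracts all of them.
\end{itemize}
\end{prop}

We will need the following form of the uniqueness theorem of Zhang
Zhifen~\cite{Zhang}. Since we also need hyperbolicity, a proof is given in
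Appendix~\ref{app:lienard}.

\begin{prop}\label{prop:lienard}
Let $T$ and $G$ be smooth on an open interval containing $0$. Assume that
$\xi G(\xi)>0$ for $\xi\ne0$, that $G'(0)>0$, that $T$ is increasing with
$T(0)>0$, and that $(T/G)'<0$ at every $\xi\ne0$ where $T/G\ge0$. Then
\begin{equation}\label{eq:lienard}
\dot\xi=Y,\qquad\dot Y=T(\xi)Y-G(\xi)
\end{equation}
has at most one periodic orbit, and this orbit is hyperbolic and attracting.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:2d}]
For $a=0$, equation~\eqref{eq:z} reads $\dot z=(\mu-|z|^2-i\omega)z$ and all the
claims are clear. We assume $a\ne0$.

\step{Step 1: The equilibria}
Set
$$P(x)=x^2+\omega^2,\qquad p(x)=(x-\mu)P(x)+\sigma^2(1-x).$$
The equilibria of~\eqref{eq:z} in the plane are the points
$z_\gamma=-i\sigma/(\gamma-i\omega)$, where $\gamma=g(z_\gamma)$ is a real root
of $p$. With $\rho=|z_\gamma|^2=\sigma^2/P(\gamma)$, the equation $p(\gamma)=0$
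reads
\begin{equation}\label{eq:gr}
\mu-\gamma=\rho(1-\gamma),\qquad\text{that is,}\qquad(1-\rho)(1-\gamma)=1/N .
\end{equation}
So $z_\gamma$ is in the disc if and only if $\gamma<1$, and then $\gamma<\mu$.
Since $p(1)>0$, the number of roots larger than $1$ is zero or two. When all
three roots are real we denote them by $\gamma_1\le\gamma_2\le\gamma_3$. Their
sum is $\mu$.

Fix a real root $\gamma$ and define the quadratic polynomials
\begin{align*}
q(x)&=\frac{p(x)}{x-\gamma}=x^2-\rho(1-\gamma)x+\omega^2(1-\rho)-\rho\gamma,\\
b(x)&=q(x)-\rho(x-\gamma)=x^2-\rho(2-\gamma)x+\omega^2(1-\rho).
\end{align*}
In the variable $w=w_1+iw_2=z/z_\gamma-1$, equation~\eqref{eq:z} becomes
\begin{equation}\label{eq:w}
\dot w=(\gamma-i\omega)w-\rho\big(|w|^2+(2-\gamma)w_1+\omega w_2\big)(1+w).
\end{equation}
The linear part has determinant $p'(\gamma)$ and, by~\eqref{eq:gr}, trace
\begin{equation}\label{eq:trace}
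2\gamma-\rho(2-\gamma)=3\gamma-\mu-\rho=\frac{\rho^2-(4-\mu)\rho+2\mu}{1-\rho}.
\end{equation}
Write $w=re^{i\theta}$, where $r$ may have either sign, and set
$\ell=(2-\gamma)\cos\theta+\omega\sin\theta$. Then
\begin{equation}\label{eq:polar}
\dot r=r\big[\gamma-\rho(r+\ell)(r+\cos\theta)\big],\qquad
\dot\theta=\rho r\sin\theta-B(\theta),
\end{equation}
where $B(\theta)=\omega-\rho\ell\sin\theta=\omega^{-1}\sin^2\theta\;b(\omega\cot\theta)$.

\step{Step 2: Position of the periodic orbits}
We argue as for quadratic systems, see~\cite{Coppel}. If $B(\theta)=0$, then
$\sin\theta\ne0$. On the line of angle $\theta$ through $w=0$, the normal
velocity is then $\rho r^2\sin\theta$, which has a constant sign. No periodic
orbit can meet such a line.

A periodic orbit surrounds some equilibrium $z_\gamma$, and so meets every line
through it. For this equilibrium we thus have $B>0$, and $b$ has no real root. If
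all roots of $p$ are real and $\gamma\in\{\gamma_1,\gamma_2\}$, then
$b(\gamma_3)=-\rho(\gamma_3-\gamma)\le0$. Hence the surrounded equilibrium
corresponds to the largest real root of $p$, and this root is simple.

We claim that $\dot\theta<0$ along the orbit, in the
coordinates~\eqref{eq:polar} centred at this equilibrium. The half-line
$\theta=0$ is only crossed clockwise, so the orbit is oriented clockwise. Suppose
that $\dot\theta>0$ at one of its points. By~\eqref{eq:polar} the same holds at
the outermost point of the orbit on that half-line, which contradicts the
orientation. So $\dot\theta\le0$. At a point where $\dot\theta=0$ we would have
$\sin\theta\ne0$ and $0=\ddot\theta=\rho\dot r\sin\theta$, so the point would be
an equilibrium. This proves the claim.

\step{Step 3: The case where $p$ has two non-real roots}
Here $q>0$. We use the third derivative argument that is classical for Abel
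equations, see for example~\cite{GL}. By Step 2, a periodic orbit gives a
$2\pi$-periodic solution $r_+(\theta)>0$ of $dr/d\theta=F(r,\theta)$, where $F$
is the quotient of the right-hand sides in~\eqref{eq:polar}. Two other periodic
solutions are $r_0=0$ and $r_-(\theta)=-r_+(\theta+\pi)$. The denominator of $F$
is affine in $r$ and negative at $r_\pm$, hence on $[r_-,r_+]$.

The numerator of $F$ is cubic in $r$. For $\sin\theta\neq0$, its value at the
zero $r=B/(\rho\sin\theta)$ of the denominator is
$-B\,q(\omega\cot\theta)/(\rho^2\sin\theta)$. Euclidean division gives
$$\partial_r^3F=\frac{6\rho B(\theta)\sin^2\theta\;q(\omega\cot\theta)}{(\rho r\sin\theta-B(\theta))^4}>0,$$
and this extends to $\sin\theta=0$, where
$\sin^2\theta\,q(\omega\cot\theta)$ is read as $\omega^2$.

Let brackets denote divided differences in $r$, and let $\{i,j,k\}=\{-,0,+\}$.
Since $F[r_i,r_j]=\frac d{d\theta}\ln|r_i-r_j|$ has zero mean,
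\begin{align*}
\int_0^{2\pi}\partial_rF(r_i,\theta)\,d\theta
&=\int_0^{2\pi}\big(F[r_i,r_i]-F[r_i,r_j]-F[r_i,r_k]+F[r_j,r_k]\big)\,d\theta\\
&=\int_0^{2\pi}(r_i-r_j)(r_i-r_k)\,F[r_i,r_i,r_j,r_k]\,d\theta .
\end{align*}
This is positive for $r_+$ and negative for $r_0$. As $\theta$ decreases with
time, the orbit is hyperbolic and attracting, and the trace~\eqref{eq:trace} is
positive. Two periodic orbits would bound an annulus without equilibria. The
Poincar\'e-Bendixson Theorem, applied backwards in time, would then give a
periodic orbit that is not attracting. So~(i) holds in this case.

\step{Step 4: The case of three real roots}
Assume that there is a periodic orbit in the disc. By Step 2 it surrounds
$z_{\gamma_3}$, and $\gamma_2<\gamma_3<\mu$. We now centre the coordinates at an
equilibrium \emph{outside} the orbit: in this step $\gamma=\gamma_1$, and
$\rho\in(0,1)$, $q$, $b$ refer to this root. We have $b(\gamma)\ge0$,
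$b(\gamma_2)\le0$ and $b(\gamma_3)<0$. Also $\gamma_1+\gamma_2=\mu-\gamma_3>0$,
and the roots $\beta_\pm$ of $b$ have positive product and sum $\rho(2-\gamma)$.
Therefore
\begin{equation}\label{eq:order}
\gamma\le\beta_-\le\gamma_2<\gamma_3<\beta_+<2-\gamma,\qquad
\gamma_2\ge|\gamma|,\qquad\gamma_2>0 .
\end{equation}

Write $w=-(x+i\omega)/R$ with $x$ and $R$ real. At $z_{\gamma_3}$ we have
$x=\gamma_3$ and $R=P(\gamma_3)/(\gamma_3-\gamma)$. By Step 2, periodic orbits
avoid the lines $x=\beta_\pm$, so they lie in the sector $\beta_-<x<\beta_+$,
$R>0$. There we multiply the vector field~\eqref{eq:w} by $R$ and obtain
$$\dot x=bR+\rho P,\qquad\dot R=\dot x+R\big((x-\gamma)R-P\big).$$
We eliminate $R=(\dot x-\rho P)/b$. With primes denoting derivatives in $x$,
$$b\,\ddot x=(b'+x-\gamma)\dot x^2-\rho P\,T\,\dot x+\rho P^2q,$$
where $-\rho PT=b^2+\rho(P'b-Pb')-Pb-2\rho(x-\gamma)P$. Inserting
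$b=P-\rho((2-\gamma)x+\omega^2)$ gives
\begin{equation}\label{eq:T}
T(x)=(4-\gamma)x-\rho\omega^2\,\frac{2(1-\gamma)x+c_0}{P(x)}+\text{constant},
\qquad c_0=\omega^2+\gamma(2-\gamma).
\end{equation}
Let $I(x)=\exp(-\int(b'+x-\gamma)/b\,dx)$, and set
$$Y=I\dot x,\qquad G=PIq,\qquad\xi=\int_{\gamma_3}^x\frac{\rho PI}{|b|}.$$
After multiplication of the vector field by $|b|/(\rho P)$, the system takes the
form~\eqref{eq:lienard}. At the leftmost point of a periodic orbit we have $G<0$.
So all periodic orbits lie over the interval $J=(\gamma_2,\beta_+)$.

On $J$ we write $G=(x-\gamma_3)G_1$, with $G_1=PI(x-\gamma_2)>0$. Let
$\vartheta=(\beta_--\gamma)/(\beta_+-\beta_-)\ge0$. By~\eqref{eq:order},
\begin{equation}\label{eq:G1}
\frac{G_1'}{G_1}=\frac{2x}P+\frac1{x-\gamma_2}-\frac{1-\vartheta}{x-\beta_-}
+\frac{2+\vartheta}{\beta_+-x}>\frac{2x}P+\frac2{2-\gamma}>0 .
\end{equation}
For $x,y\in J$, formula~\eqref{eq:T} gives
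$$T[x,y]=4-\gamma+\frac{\rho\omega^2\,n}{P(x)P(y)},\qquad
n=2(1-\gamma)(xy-\omega^2)+c_0(x+y).$$
If $\gamma\ge0$, then $n\ge-2(1-\gamma)\omega^2$. If $\gamma<0$, then
$x,y\ge|\gamma|$ yields
$$n=2(1+|\gamma|)xy-(2+|\gamma|)|\gamma|(x+y)-\omega^2(2+2|\gamma|-x-y)\ge-2(xy+\omega^2).$$
Since $\omega^2(xy+\omega^2)\le P(x)P(y)$, we get in both cases
\begin{equation}\label{eq:Tlow}
T[x,y]\ge2+|\gamma|.
\end{equation}
In particular $T'>0$. Let $S(x)=T[x,\gamma_3]$. The equation $q(\gamma_3)=0$ can
be written $\rho(2(1-\gamma)\gamma_3+c_0)=2P(\gamma_3)-\rho P(\gamma)$. Hence
$(PS)'\le2(4-\gamma)x+2\omega^2\le4xS+2P$. With~\eqref{eq:G1}
and~\eqref{eq:Tlow}, this gives
\begin{equation}\label{eq:key}
\frac{S'}S\le\frac{2x}P+\frac2S<\frac{G_1'}{G_1}\qquad\text{on }J .
\end{equation}

Suppose that $T(\gamma_3)\le0$, and let $\alpha=(S/G_1)(\gamma_3)$.
By~\eqref{eq:key}, $T-\alpha G=T(\gamma_3)+G\,(S/G_1-\alpha)$ is negative for
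$x\ne\gamma_3$. The field~\eqref{eq:lienard} multiplied by
$\exp(\alpha(Y-\int T\,d\xi))$ has a divergence of the sign of $T-\alpha G$. The
Dulac criterion then excludes periodic orbits. So $T(\gamma_3)>0$.

For $x>\gamma_3$, the function $T/G=T(\gamma_3)/G+S/G_1$ has a negative
derivative, by~\eqref{eq:G1} and~\eqref{eq:key}. For $x<\gamma_3$ we have
$T/G=(S-s)/G_1$ with $s=T(\gamma_3)/(\gamma_3-x)$, and
$$G_1\,(T/G)'=S'-\frac s{\gamma_3-x}-(S-s)\frac{G_1'}{G_1}.$$
The right-hand side is affine in $s$. It is negative at $s=0$ by~\eqref{eq:key},
and it equals $-T'/(\gamma_3-x)<0$ at $s=S$. It is therefore negative wherever
$T/G\ge0$. Proposition~\ref{prop:lienard} applies and completes the proof of~(i).

\step{Step 5: The threshold}
We first check that $\Pe<\Pe_c$ if and only if every equilibrium in the disc has
positive trace. If $a^2\ge\mu$, then $p(0)\ge0$. So there is a root $\gamma\le0$,
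whose trace is negative. Let now $a^2<\mu$. By~\eqref{eq:gr}, a number
$\rho\in(0,1)$ is the squared modulus of an equilibrium if and only if
$$\rho(\mu-\rho)^2=\omega^2(a^2-\rho)(1-\rho)^2 .$$
By~\eqref{eq:trace}, the trace is nonpositive if and only if $\rho\ge\rho_H$. The
function in~\eqref{eq:Pec} is continuous and tends to infinity as $\rho\to a^2$.
So such an equilibrium exists if and only if $\Pe\ge\Pe_c$.

If $p$ has three real roots, then $\gamma_1\le\mu/3$, and $z_{\gamma_1}$ has
negative trace by~\eqref{eq:trace}. For $\Pe<\Pe_c$ we are thus in the situation
of Step 3, and the unique equilibrium is a source. By the Poincar\'e-Bendixson
Theorem and~(i), every other trajectory converges to the unique periodic orbit.
Hyperbolicity gives the exponential rate and the asymptotic phase. This
proves~(ii).

Let $\Pe\ge\Pe_c$. If $p$ has two non-real roots, Step 3 shows that there is no
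periodic orbit. The equilibrium has positive determinant and is not a centre, so
it is attracting or repelling. By the Poincar\'e-Bendixson Theorem it attracts
the whole disc.

If $p$ has three real roots and $\gamma_1$ is simple, then $z_{\gamma_1}$ is a
sink. If $\gamma_1$ is multiple, then $z_{\gamma_1}$ is an isolated equilibrium
with one zero and one negative eigenvalue. It is thus an attracting node, a
saddle-node or a saddle, of index $1$, $0$ or $-1$
respectively~\cite[Theorem 2.19]{DLA}. The indices in the disc add up to one. So
$z_{\gamma_1}$ is a node if the root is triple. It is a saddle-node if the root
is double, since then $p'(\gamma_3)>0$. In each case it attracts an open set. If
it is the only equilibrium in the disc, it is asymptotically stable and Step 2
excludes periodic orbits, so it attracts the whole disc.
\end{proof}

\begin{remark}
A simple smallest or largest root of $p$ gives an equilibrium with positive
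determinant. By the Poincar\'e-Bendixson Theorem, a trajectory which converges
neither to an equilibrium nor to the periodic orbit can therefore only accumulate
on $z_{\gamma_2}$ and on orbits homoclinic to it.
\end{remark}

\section{Reduction of both models for weak shear}\label{sec:weak}

In this section we treat two systems at once:
\begin{itemize}
\item equation~\eqref{eq:M}, with $d\ge2$ and $N>d^2/4$, on the set $\cP$ of
nonnegative symmetric matrices of trace one;
\item equation~\eqref{eq:orig}, with $d\in\{2,3\}$ and $N>d(d+2)/4$, on the set
$\cP$ of probability densities in $H^2(S^{d-1})$.
\end{itemize}
In both cases $\cP$ is the closure of its interior in an affine space. We call a
subset of $\cP$ \emph{negligible} if it is meagre and, in the first case, also of
zero Lebesgue measure. Until Section~\ref{ssec:drift}, $\kappa$ is an arbitrary
small traceless matrix. The semiflow is denoted by $\Phi^\kappa_t$.

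We use the following standard properties. The map
$(u,\kappa)\mapsto\Phi_t^\kappa(u)$ is smooth and $O(d)$-equivariant;
for~\eqref{eq:orig} the nonlinearity is polynomial from $H^2$ to $H^1$,
see~\cite[Chapter 3]{Henry}. For $|\kappa|\le1$, the sets $\Phi_1^\kappa(\cP)$
lie in one compact subset $\mathcal K$ of the interior of $\cP$. This follows
from~\eqref{eq:duhamel}, or from parabolic regularity and the Harnack inequality,
because the drift in~\eqref{eq:orig} is uniformly bounded with all its space
derivatives. Finally, for $t>0$, the derivative $D\Phi_t^\kappa(u)$ is compact
and has dense range. For~\eqref{eq:orig}, density is equivalent to backward
uniqueness for the adjoint linearized equation. This holds because its solutions
satisfy $\|\partial_t\phi+\Delta\phi\|_{L^2}\le C\|\phi\|_{H^1}$, see~\cite{BT}.

\subsection{The fluid at rest}

\begin{prop}\label{prop:rest}
For $\kappa=0$, there is a continuous function $\cF$ on $\mathcal K$ which
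strictly decreases along non-constant trajectories. The equilibria form finitely
many $O(d)$-orbits. One of them, $\cO$, consists of states that are symmetric
about an axis $\pm n$, which is the eigendirection of the simple largest
eigenvalue of $M$. On $\cO$, the linearized semigroup decays exponentially on a
complement of the tangent space. All other equilibria have a positive eigenvalue.
\end{prop}

\begin{proof}
For~\eqref{eq:orig} this is known, with $\cF=\int f\ln f-N\,M:M$. When $d=3$, the
equilibria were classified in~\cite{LZZ,FS}. For $2N>15/2$ they are the uniform
density, one prolate orbit $\cO$ and one oblate orbit. The linearized operator is
self-adjoint in a weighted $H^{-1}$ space and has discrete spectrum. It has a
positive eigenvalue at the uniform and oblate states. On $\cO$ it is nonpositive
and its kernel is the tangent space. See~\cite[Sections 3 and 4]{WZZ}, where the
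intensity $\alpha$ equals $2N$. When $d=2$, the corresponding facts for even
densities are in~\cite{BGP}, after doubling the angle. On odd perturbations the
linearized operator is a linear Fokker-Planck operator, which has a spectral gap.

For~\eqref{eq:M} with $\kappa=0$, set $c=4N\,M:M+d$ and $Z=4NM+M^{-1}-c\,\Id$.
Then $\dot M=2MZ$, and $\cF=-2N\,M:M-\ln\det M$ satisfies
$\dot\cF=-2\,\tr(MZ^2)$. The eigenvalues of an equilibrium solve $4Nm^2-cm+1=0$.
At $M=\Id/d$ the linearization is multiplication by $8N/d-2d>0$. Any other
equilibrium has two eigenvalues $m_+>m_-$, of multiplicities $j$ and $d-j$, with
$4Nm_+m_-=1$ and $jm_++(d-j)m_-=1$. This leaves finitely many orbits.

Traceless perturbations within the eigenspace of $m_\pm$ have eigenvalue
$\pm8N(m_+-m_-)$. So the equilibria with $j\ge2$ are unstable. For $j=1$,
off-diagonal perturbations are tangent to the orbit. The remaining direction is
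the line of matrices $\mathrm{diag}(m_1,m_2,\dots,m_2)$, on which
$$\frac d{dt}\ln\frac{m_1}{m_2}=2(m_1-m_2)\Big(4N-\frac{d-1}{m_1(1-m_1)}\Big).$$
For $N>d^2/4$ the last factor has exactly one zero with $m_1>1/d$, and this zero
is hyperbolic and attracting. It defines $\cO$, and is given by
\begin{equation}\label{eq:mpm}
m_+=\frac12\Big(1+\sqrt{1-\frac{d-1}N}\Big),\qquad m_-=\frac{1-m_+}{d-1}.
\end{equation}
\end{proof}

\subsection{An equation for the director}

We first discard the unstable states, by the usual invariant cone argument.

\begin{prop}\label{prop:cone}
Let $\Sigma$ be the orbit, under a compact symmetry group of $\Phi^{\kappa_0}$,
of a linearly unstable equilibrium or periodic orbit. There is $\delta>0$ such
that, for $|\kappa-\kappa_0|<\delta$, the initial conditions whose trajectory
eventually stays within distance $\delta$ of $\Sigma$ form a negligible set.
\end{prop}

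\begin{proof}
For some $\tau>0$, the manifold $\Sigma$ consists of fixed points of
$\Phi_\tau^{\kappa_0}$. The spectrum of $D\Phi_\tau^{\kappa_0}(p)$ does not
depend on $p\in\Sigma$. Let $\pi_p\ne0$ be the spectral projection on the
eigenvalues of modulus greater than one. It is continuous in $p$ and vanishes on
$T_p\Sigma$. Replacing $\tau$ by a multiple, we may assume that the derivative
has norm at most some $A\ge1$ on $\ker\pi_p$, and expands the range of $\pi_p$ by
at least $4A$. Set $\Psi=\Phi_\tau^\kappa$ and
$\mathcal C_p=\{v:\|\pi_pv\|>\|v-\pi_pv\|\}$.

By continuity, the following holds when $u$, $u'$ and $p'\in\Sigma$ are close to
$p$, and $\kappa$ is close to $\kappa_0$. If $u-u'\in\mathcal C_p$, then
$\Psi u-\Psi u'\in\mathcal C_{p'}$ and
$\|\pi_{p'}(\Psi u-\Psi u')\|\ge2\|\pi_p(u-u')\|$.

Fix a small $\eta>0$, and then $\delta\ll\eta$. Let $\mathcal S$ be the closed
set of points whose iterates under $\Psi$ all stay within $\delta$ of $\Sigma$.
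Suppose that two points of $\mathcal S$ within $2\delta$ of $p$ differ by a
vector of $\mathcal C_p$. Under iteration their difference stays in the cones and
grows until its length lies between $\eta$ and $C\eta$. It is then a chord of
$\Sigma$ up to $O(\delta)$, so its unstable component is $o(\eta)+O(\delta)$.
This contradicts the cone condition.

Thus $\mathcal S$ is locally contained in a Lipschitz graph over $\ker\pi_p$. In
finite dimension, $\mathcal S$ and its preimages are null sets. In general, if
the closed set $\Psi^{-j}(\mathcal S)$ had an interior point, the range of
$D\Psi^j$ at that point would avoid an open cone $\mathcal C_p$. This is
impossible since the range is dense. So $\bigcup_j\Psi^{-j}(\mathcal S)$ is
negligible.
\end{proof}

Near $\cO$ we apply the persistence theorem for normally attracting manifolds;
see~\cite{HPS}, and~\cite[Chapter 9]{Henry} and~\cite{BLZ1,BLZ2,BLZ3} for
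semiflows. Since $\cO$ consists of equilibria, it is normally hyperbolic to every
order, and the theorem reads as follows. For each $k$ there is a neighbourhood
$U$ of $\cO$ such that, for small $\kappa$, the maximal invariant subset of $U$
is an asymptotically stable manifold $\cO_\kappa$. It is the image of an
embedding of $\cO$ which is jointly $C^k$ in the point and in $\kappa$, and which
is the identity for $\kappa=0$. Every trajectory starting in $U$ approaches
exponentially fast a trajectory on $\cO_\kappa$, which depends continuously on
the starting point.

We fix $k$ large and parametrize $\cO_\kappa$ by the director $\pm n$, that is,
the leading unit eigenvector of $M$. The flow on $\cO_\kappa$ becomes an equation
$\dot n=V(n,\kappa)$ on $S^{d-1}$.

\begin{prop}\label{prop:reduction}
For small $\kappa$, the basin of attraction of $\cO_\kappa$ is open and has a
negligible complement. Moreover, write $\kappa=W+E$ with $W$ skew-symmetric and
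$E$ symmetric. There is a constant $\lambda_0$ such that
$V=Wn+\lambda_0\Pi_nEn+O(|\kappa|^2)$. For $d\ge3$, there are constants
$k_1,k_2,k_3$ such that
\begin{equation}\label{eq:V}
V=Wn+\Pi_n\big(\lambda_0E+k_1E^2+k_2(n\cdot En)E+k_3(WE-EW)\big)n+O(|\kappa|^3).
\end{equation}
\end{prop}

\begin{proof}
\step{Step 1: The basin}
Let $U_\delta$ be the $\delta$-neighbourhood in $\mathcal K$ of the equilibria of
$\Phi^0$. Given $\delta$, choose $\eta>0$ such that $\Phi_1^0$ lowers $\cF$ by at
least $3\eta$ on $\mathcal K\setminus U_\delta$, and such that distinct values of
$\cF$ at equilibria differ by at least $3\eta$. Next choose $\delta'<\delta$ so
that, for small $\kappa$, the function $\cF$ is within $\eta/2$ of the
corresponding equilibrium value on $U_{\delta'}$ and on
$\Phi_1^\kappa(U_{\delta'})$. For small $\kappa$, the map $\Phi_1^\kappa$ lowers
$\cF$ by a fixed positive amount outside $U_{\delta'}$, and by at least $2\eta$
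outside $U_\delta$.

Every orbit of $\Phi_1^\kappa$ therefore visits $U_{\delta'}$ infinitely often.
The equilibrium value attached to successive visits never increases, and it
decreases whenever the orbit has left $U_\delta$ in between. So the orbit
eventually stays in $U_\delta$, and hence close to a single orbit of equilibria.
For small $\delta$, Proposition~\ref{prop:cone} shows that this orbit is $\cO$,
except for a negligible set of initial conditions.

\step{Step 2: The expansion}
By uniqueness of $\cO_\kappa$, the field $V$ is $O(d)$-equivariant. Under the
stabilizer $O(d-1)$ of $n$, the matrix $\kappa$ splits into the scalar
$n\cdot En$, the vectors $\Pi_nEn$ and $Wn$, and the matrices $\Pi_nE\Pi_n$ and
$\Pi_nW\Pi_n$. By the invariant theory of the orthogonal group, the linear terms
of $V$ are combinations of the two vectors. The quadratic terms are combinations
of their six products with the scalar and the two matrices, or equivalently of
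$$\Pi_nE^2n,\quad(n\cdot En)\Pi_nEn,\quad\Pi_nW^2n,\quad
\Pi_nWEn,\quad\Pi_nEWn,\quad(n\cdot En)Wn .$$
If $W$ and $E$ commute, $\Phi_t^{W+E}$ is the composition of $\Phi_t^E$ with the
rotation $e^{tW}$, so that $V(n,W+E)=Wn+V(n,E)$. The choice $E=0$ fixes the terms
that depend on $W$ only. For $d\ge3$, let $c_1,c_2,c_3$ be the coefficients of
the last three terms above. The choice $W=\Omega$,
$E=\mathrm{diag}(1,1,-2,0,\dots,0)$ gives $(c_1+c_2+c_3\,n\cdot En)\,\Omega n=0$
for all $n$. Hence $c_3=0$ and $c_2=-c_1$.
\end{proof}

The coefficients we need can be computed from a steady problem. Let
$\kappa=E=\mathrm{diag}(e_1,\dots,e_d)$. The point $u_E\in\cO_E$ with director
$\ee_1$ is invariant under all coordinate reflections, so it is an equilibrium.
The tangent vector to $\cO_E$ in the direction $\ee_2$ has the parities of
$x_1x_2$ and is an eigenvector of the linearization. By~\eqref{eq:V}, its
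eigenvalue is
\begin{equation}\label{eq:Lambda}
\Lambda(E)=(e_2-e_1)\big(\lambda_0+k_1(e_1+e_2)+k_2e_1\big)+O(|E|^3).
\end{equation}
For $d=2$ the same holds at first order.

\subsection{The drift across Jeffery orbits}\label{ssec:drift}

We return to the shear flow~\eqref{eq:kappa}, which is invariant under the group
$O(d-2)$ acting on the last coordinates. We set $\lambda=a\lambda_0$ and, when
$d\ge3$ and $|\lambda|<1$,
$$h(s)=k_1+\frac{k_2\,s}{1+\sqrt{1-\lambda^2s^2}},\qquad0\le s\le1 .$$

\begin{prop}\label{prop:drift}
Assume that $0<|\lambda|<1$. For $\Pe$ small enough, there is an open set
$\mathcal U\subset\cP$ with negligible complement such that the following holds
for the trajectories starting in $\mathcal U$.
\begin{itemize}
\item[(i)] If $d=2$, they all converge exponentially fast to the same periodic
orbit.
\item[(ii)] If $d\ge3$, each has an equilibrium or a periodic orbit as its
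$\omega$-limit set.
\item[(iii)] If $d\ge3$ and $h(0)h(1)\ne0$, they converge exponentially fast. Up
to the action of $O(d-2)$, the limits are exactly: one log-rolling equilibrium if
$h(0)<0$, one tumbling orbit if $h(1)>0$, and one kayaking orbit if
$h(0)>0>h(1)$.
\end{itemize}
As $\Pe\to0$, the period of the kayaking orbit is equivalent to
$4\pi/(\Pe\sqrt{1-\lambda^2})$, and its director approaches a Jeffery orbit
\begin{equation}\label{eq:jeffery}
\frac{n_1^2}{1+\lambda}+\frac{n_2^2}{1-\lambda}=\frac{s_*}{1-s_*}\sum_{j\ge3}n_j^2,
\qquad h(s_*)=0 .
\end{equation}
\end{prop}

\begin{proof}
Let $\epsilon=\Pe/2$ and first assume $d\ge3$. By symmetry, each
three-dimensional subspace containing the shear plane is invariant under $V$, and
$O(d-2)$ acts transitively on these subspaces. So we may work on $S^2$. Again by
symmetry, the equator is invariant and the poles are equilibria. On the upper
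hemisphere we use the coordinates
$$n\ \text{parallel to}\ \big(\sqrt{1+\lambda}\,\sin\varphi\cos\theta,\
\sqrt{1-\lambda}\,\sin\varphi\sin\theta,\ \cos\varphi\big),\qquad s=\sin^2\varphi .$$
If a matrix $A$ acts only in the shear plane, the field $\Pi_nAn$ becomes
$\dot y=Ay$ in the chart $y=(n_1,n_2)/n_3$. Hence~\eqref{eq:V} gives
\begin{align*}
\dot\theta&=-\epsilon\sqrt{1-\lambda^2}+O(\epsilon^2),\\
\dot\varphi&=\epsilon^2\sin\varphi\cos\varphi\,\Big(a^2k_1
+a^2k_2\frac{s\sin^22\theta}{1+\lambda s\cos2\theta}+2ak_3\cos2\theta+O(\epsilon)\Big).
\end{align*}
The remainders are uniform in $C^1$ up to $\varphi=0$ and $\varphi=\pi/2$,
because $V$ is $C^k$ and leaves the pole and the equator invariant. For $d=2$
only the first equation remains. It shows that the circle $\cO_\kappa$ is a
periodic orbit, and~(i) follows from Proposition~\ref{prop:reduction}.

For $|c|<1$, the mean of $\sin^22\theta/(1+c\cos2\theta)$ is
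$1/(1+\sqrt{1-c^2})$. The return map after one turn is therefore
$$\cR(\varphi)=\varphi+\frac{2\pi\epsilon a^2}{\sqrt{1-\lambda^2}}
\sin\varphi\cos\varphi\,\big(h(\sin^2\varphi)+O(\epsilon)\big),$$
with a remainder of order $\epsilon$ in $C^1$. It is an increasing map of
$[0,\pi/2]$, so each of its orbits converges to a fixed point. This proves~(ii).

Assume $h(0)h(1)\ne0$. The fixed points $0$ (log-rolling) and $\pi/2$ (tumbling)
are then hyperbolic. They attract if $h(0)<0$ and if $h(1)>0$ respectively.
Either $h$ is constant or $h'$ does not vanish. So there is no other fixed point
if $h(0)h(1)>0$, and exactly one otherwise. That one is hyperbolic, satisfies
$s=s_*+O(\epsilon)$, and attracts if and only if $h(0)>0$. We take for
$\mathcal U$ the union of the basins in $\cP$ of the attracting orbits and their
images under $O(d-2)$. It is open, and the convergence in it is exponential. Its
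complement is negligible by Proposition~\ref{prop:reduction}, and by
Proposition~\ref{prop:cone} applied to the repelling orbits.
\end{proof}

\section{Long-time behaviour of the approximate model}

\subsection{The conformation tensor in dimension $d\ge3$}

\begin{prop}\label{prop:kayak}
Let $d\ge3$ and $N>d^2/4$. With $m_\pm$ given by~\eqref{eq:mpm}, assume that
\begin{equation}\label{eq:hyp}
\lambda=a\,\frac{m_++m_-}{m_+-m_-}\qquad\text{satisfies}\qquad0<|\lambda|<1 .
\end{equation}
For $\Pe$ small enough, there is an open set $\mathcal U$ of full measure such
that every solution to~\eqref{eq:M} with $M(0)\in\mathcal U$ converges
exponentially fast to a kayaking periodic orbit. This limit is unique if $d=3$,
and unique up to $O(d-2)$ otherwise. It is described by~\eqref{eq:jeffery} with
$$s_*=\frac{4\zeta}{4\zeta^2+\lambda^2},\qquad\zeta=\frac{m_++m_-}{m_+-(d-1)m_-}>1 .$$
\end{prop}

\begin{proof}
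We compute~\eqref{eq:Lambda}. The equilibrium $u_E=\mathrm{diag}(m_1,\dots,m_d)$
solves $4Nm_j^2-(c-e_j)m_j+1=0$, where $c=E:M+4N\,M:M+d$. With
$Q(c)=\sqrt{c^2-16N}$, this means $8Nm_j=c-e_j\pm Q(c-e_j)$, with the plus sign
for $j=1$ only. Linearizing the equation for $M_{12}$ gives
$$\Lambda=e_1+e_2+8N(m_1+m_2)-2c=Q(c-e_1)-Q(c-e_2).$$
At $E=0$ we have $c=4N(m_++m_-)$, $Q'=(m_++m_-)/(m_+-m_-)$ and $Q''<0$. Let
$\delta c$ be the first order variation of $c$. The conditions $\sum m_j=1$ and
$\sum e_j=0$ give $d\,\delta c-Q'\,((d-2)\delta c+2e_1)=0$, that is,
$\delta c=\zeta e_1$. Hence
$$\Lambda=(e_2-e_1)\Big(Q'+Q''\Big(\zeta e_1-\frac{e_1+e_2}2\Big)\Big)+O(|E|^3).$$
So $\lambda_0=Q'$, $k_1=-Q''/2>0$ and $k_2=-2\zeta k_1$. Since $\zeta>1$, we have
$h(0)>0>h(1)$. Solving $h(s_*)=0$ and applying Proposition~\ref{prop:drift}
concludes the proof.
\end{proof}

\begin{remark}
Apart from the cases of equality, the conditions $N>d^2/4$ and $|\lambda|<1$ are
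necessary. If $N<d^2/4$, the sink $\Id/d$ persists for small $\Pe$. If
$|\lambda|>1$, the field $\Pi_n(\Omega+\lambda D)n$ has a hyperbolic sink, which
also persists.
\end{remark}

\subsection{The Fokker-Planck equation when $M(t)$ is known}

Let $\psi_M$ be the centred Gaussian density with covariance $M$, and let
$H(\psi_1|\psi_2)=\int\psi_1\ln(\psi_1/\psi_2)$. As observed in~\cite{HLL},
$\psi_{M(t)}$ solves~\eqref{eq:FP} whenever $M(t)$ solves~\eqref{eq:M}. Every
solution approaches its own Gaussian at a rate that depends neither on the
parameters nor on the initial condition.

\begin{prop}\label{prop:gauss}
Every solution to~\eqref{eq:FP} satisfies, for all $t>0$,
$$H(\psi(t)|\psi_{M(t)})\le-\frac d2\ln(1-e^{-2t}).$$
\end{prop}

\begin{proof}
With the notation of~\eqref{eq:duhamel}, let $A=L^{-1}ML^{-T}$. Since $M\le\Id$,
we have $\dot A=2L^{-1}L^{-T}\ge2A$. Hence $A(t)\ge e^{2t}M(0)$, that is,
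$C(t)\ge(1-e^{-2t})M(t)$. Given $X_0$, the variable $X_t$ is Gaussian with mean
$LX_0$ and covariance $C$. By convexity of the relative entropy,
$$H(\psi(t)|\psi_M)\le\frac12\,\E\Big(\tr(M^{-1}C)+LX_0\cdot M^{-1}LX_0-d
+\ln\frac{\det M}{\det C}\Big)=\frac12\ln\frac{\det M}{\det C},$$
where the equality follows from~\eqref{eq:duhamel}. The lower bound on $C$ gives
the result.
\end{proof}

\subsection{Convergence for the nonlinear Fokker-Planck equation}

\begin{prop}\label{prop:CV}
Let $\psi$ be the solution to~\eqref{eq:FP} starting from any probability measure
with $\tr M(0)=1$.
\begin{itemize}
\item[(i)] Let $d=2$ and $0<\Pe<\Pe_c$. Then~\eqref{eq:FP} has exactly one steady
solution $\psi_{M_*}$ and, up to a time shift, exactly one periodic solution
$\psi_{per}$. If $M(0)=M_*$, then $H(\psi(t)|\psi_{M_*})\to0$. Otherwise, there
are $C,\nu>0$ and $t_0$ such that
\begin{equation}\label{eq:CV}
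H\big(\psi(t)\,|\,\psi_{per}(t+t_0)\big)\le Ce^{-\nu t}\qquad\text{for all }t\ge1 .
\end{equation}
\item[(ii)] Let $d=2$ and $\Pe\ge\Pe_c$. Then~\eqref{eq:FP} has at most one
periodic solution, up to a time shift. For $M(0)$ in a nonempty open set, $\psi$
converges in relative entropy to a steady solution.
\item[(iii)] Let $d\ge3$ and $N>d^2/4$, assume~\eqref{eq:hyp}, and let $\Pe$ be
small enough. For $M(0)$ in an open set of full measure,~\eqref{eq:CV} holds with
$\psi_{per}=\psi_{M_{per}}$, where $M_{per}$ is a kayaking solution of
Proposition~\ref{prop:kayak}.
\end{itemize}
\end{prop}

\begin{proof}
By Proposition~\ref{prop:gauss}, steady and periodic solutions to~\eqref{eq:FP}
are Gaussian. They are thus in one-to-one correspondence with those
of~\eqref{eq:M}. Since $\psi$ and $\psi_M$ have the same second moments,
$$H(\psi|\psi_{M'})=H(\psi|\psi_M)+H(\psi_M|\psi_{M'})$$
for every positive definite $M'$. The last term is at most $C\|M-M'\|^2$ when
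$c\,\Id\le M,M'\le\Id$. It remains to apply Propositions~\ref{prop:2d},
\ref{prop:kayak} and~\ref{prop:gauss}.
\end{proof}

\section{Long-time behaviour of the original model}\label{sec:orig}

Let $d\in\{2,3\}$ and $N>d(d+2)/4$. We compute~\eqref{eq:Lambda}
for~\eqref{eq:orig}. For $\kappa=E$ diagonal the drift is a gradient, so $u_E$ is
proportional to $\exp(-\frac12\sum_{j\ge2}\beta_jx_j^2)$, with
\begin{equation}\label{eq:beta}
\beta_j=e_1-e_j+4N(m_1-m_j),\qquad m_j=\av{x_j^2}.
\end{equation}
Here $\av{\cdot}$ is the mean with respect to $u_E$. At $E=0$ the $\beta_j$ have
a common value $\beta>0$. Let $A=-\Delta-\nabla\ln u_E\cdot\nabla$, acting on
functions with the parities of $\phi=x_1x_2$, and set
$$r_j=\beta_2^{\,j}\,\frac{\av{\phi\,A^{-j}\phi}}{\av{\phi^2}}>0,\qquad\delta=e_1-e_2 .$$
An eigenvector $u_E\,v$ of the linearization satisfies
$\Lambda v=-A(v-4N\av{\phi v}\phi)$. For small $\Lambda$ this forces
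$\av{\phi v}\ne0$ and $4N\av{\phi\,(\Lambda+A)^{-1}A\phi}=1$. Integrating
$(x_1\partial_2-x_2\partial_1)(\phi\,u_E)$ over the sphere gives
\begin{equation}\label{eq:rot}
\beta_2\av{\phi^2}=m_1-m_2,\qquad\text{so that}\qquad4N\av{\phi^2}=1-\delta/\beta_2 .
\end{equation}
Expanding the resolvent, we find
$\Lambda r_1-\Lambda^2r_2/\beta_2+O(\Lambda^3)=-\delta\beta_2/(\beta_2-\delta)$.
Therefore
\begin{equation}\label{eq:Lorig}
\Lambda=-\frac\delta{r_1}\Big(1+\frac\delta\beta\Big(1-\frac{r_2}{r_1^2}\Big)\Big)+O(|E|^3).
\end{equation}
In particular $\lambda_0$ is the value of $1/r_1$ at $E=0$. It is the tumbling
parameter of~\cite{KD,WZZ}. The next statement is proved in
Appendix~\ref{app:asympt}.

\begin{prop}\label{prop:asympt}
For~\eqref{eq:orig} with $d=3$, as $N\to\infty$,
$$\lambda_0=1-\frac{1+o(1)}{2N},\qquad k_1=-\frac{1+o(1)}{8N^2},\qquad
k_2=\frac{1+o(1)}{4N^2}.$$
\end{prop}

\begin{prop}\label{prop:orig}
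Let $d\in\{2,3\}$, $N>d(d+2)/4$ and $0<|a|\lambda_0<1$. For $\Pe$ small enough,
there is an open and dense set of probability densities in $H^2(S^{d-1})$ such
that the solutions to~\eqref{eq:orig} starting from this set behave as follows.
\begin{itemize}
\item[(i)] If $d=2$, they all converge exponentially fast to the same periodic
solution.
\item[(ii)] If $d=3$, each has a steady state or a periodic orbit as its
$\omega$-limit set. For each $a$ and all but finitely many $N$, the convergence
is exponential and there are at most two possible limits.
\item[(iii)] If $d=3$, $0<|a|\le1$ and $N$ is large enough depending on $a$, then
the condition $|a|\lambda_0<1$ holds and the convergence is exponential. There
are exactly two limits, a tumbling periodic solution and a log-rolling steady
state, and each attracts a nonempty open set.
\end{itemize}
Exponential convergence holds in $H^2$ and in relative entropy.
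\end{prop}

\begin{proof}
Assertion~(i) and the first part of~(ii) are contained in
Proposition~\ref{prop:drift}; the set $\mathcal U$ is dense by the Baire Theorem.
For~(iii), Proposition~\ref{prop:asympt} gives $\lambda_0<1$, $h(0)=k_1<0$ and
$$8N^2h(1)=-1+\frac2{1+\sqrt{1-a^2}}+o(1)>0$$
for large $N$. So Proposition~\ref{prop:drift}~(iii) applies.

For the second part of~(ii), recall from~\cite{WZZ} that $\cO$ exists and has the
spectral property of Proposition~\ref{prop:rest} for all $2N>\alpha^*$, where
$\alpha^*<15/2$. On this range, $u_E$ is nondegenerate among the densities that
are even in each coordinate, and $\Lambda$ is simple in its parity class. Hence
$\Lambda$ is analytic in $(N,E)$, and $\lambda_0,k_1,k_2$ are analytic in $N$. If
$h(0)h(1)=0$, then the analytic function
$$k_1\big((k_1+k_2)^2-k_1^2(1-a^2\lambda_0^2)\big)$$
vanishes. This function is equivalent to $a^2k_1^3\ne0$ at infinity, so it has
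finitely many zeros in $[15/4,\infty)$.

Finally, the limits are bounded below by a positive constant, so the relative
entropy is controlled by the squared $L^2$ distance.
\end{proof}

\begin{remark}
Let $d=3$ and $0<|a|<1$, with $N$ large and $\Pe$ small. Both models then have a
log-rolling, a tumbling and a kayaking solution on $\cO_\kappa$. The closure
reverses the stability of all three.
\end{remark}

\appendix

\section{Proof of Proposition~\ref{prop:lienard}}\label{app:lienard}

Periodic orbits of~\eqref{eq:lienard} turn clockwise around the origin, which is
a source. If there is one, there is an innermost one $\Gamma$, and it attracts
from the inside. The divergence of the field is $T$, so
$\oint_\Gamma T\,dt\le0$. The closed form $\eta=T\,d\xi-dY$ equals $G\,dt$ along
trajectories. Hence $\oint G\,dt=0$ on every periodic orbit.

Let $[\xi_-,\xi_+]$ be the projection of $\Gamma$ and let
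$\alpha=(T/G)(\xi_+)>0$. The function $T-\alpha G$ is positive on $[0,\xi_+)$,
and its integral along $\Gamma$ is nonpositive. So it has a largest negative zero
$\xi_c$, and $\xi_c>\xi_-$. Since $T(\xi_c)<0$ and $T$ is increasing, we have
$(T/G)'<0$ outside $[\xi_c,\xi_+]$. On $\Gamma$ and outside it, define
$$\Theta=\frac{T-\alpha G}Y\,d\xi\quad\text{if }\xi_c<\xi<\xi_+,\qquad
\Theta=\Big(\frac TG-\alpha\Big)\eta\quad\text{otherwise.}$$
This form is continuous and piecewise smooth. Indeed, both expressions vanish on
the lines $\xi=\xi_c$ and $\xi=\xi_+$, and $|T-\alpha G|\le CY^2$ near
$(\xi_+,0)$ in the region where the first one is used. Along trajectories,
$\Theta=(T-\alpha G)\,dt$. The density of $d\Theta$ with respect to
$d\xi\wedge dY$ is $(T-\alpha G)/Y^2$ or $-(T/G)'$, so it is positive and locally
bounded. For a clockwise closed curve $\Gamma'$ around $\Gamma$, Green's formula
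gives
\begin{equation}\label{eq:green}
\oint_{\Gamma'}\Theta=\oint_\Gamma T\,dt-\iint d\Theta,
\end{equation}
where the last integral is over the region between the two curves. In particular
$\oint T\,dt<0$ on every periodic orbit other than $\Gamma$.

Suppose that $\oint_\Gamma T\,dt=0$. Let $(0,Y_0)\in\Gamma$ with $Y_0>0$, and let
$\cR$ be the return map on the line $\xi=0$, in the coordinate $s=Y-Y_0$. Then
$\cR(s)=s+O(s^2)$. For small $s>0$, close the arc of trajectory from $s$ to
$\cR(s)$ by a vertical segment, of length $O(s^2)$. Since $\eta$ is closed,
$\int G\,dt=O(s^2)$ along the arc. The double integral in~\eqref{eq:green} is at
least $cs$ for some $c>0$. Therefore
$$\ln\cR'(s)=\ln\frac{Y_0+s}{Y_0+\cR(s)}+\int T\,dt\le-cs+O(s^2).$$
Thus $\cR''(0)<0$, and $\cR(s)<s$ for small $s<0$. This contradicts the fact that
$\Gamma$ attracts from the inside.

All periodic orbits are thus hyperbolic and attracting. Uniqueness follows as at
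the end of Step 3 in the proof of Proposition~\ref{prop:2d}. \qed

\section{Proof of Proposition~\ref{prop:asympt}}\label{app:asympt}

We use the notation of Section~\ref{sec:orig}, and $\|\cdot\|$ is the norm of
$L^2(u_E)$. We regard all quantities as functions of $(\beta_2,\beta_3)$ and
write $\partial_j=\partial/\partial\beta_j$. All estimates are at
$\beta_2=\beta_3=\beta$.

By~\eqref{eq:rot}, $\av{\phi^2}=1/(4N)$, so $\beta\to\infty$ as $N\to\infty$. By
the Laplace method, all moments of $\sqrt\beta\,(x_2,x_3)$ converge to those of a
standard Gaussian vector. In particular $\beta\sim4N$. For a fixed function $v$
we have $\partial_j\av v=-\frac12\av{(x_j^2-m_j)v}$. Hence, for $i,j\in\{2,3\}$,
\begin{equation}\label{eq:moments}
m_i=\frac{1+o(1)}\beta,\qquad\partial_jm_i=-\frac{\delta_{ij}+o(1)}{\beta^2}.
\end{equation}
By~\eqref{eq:beta}, the first order variation of $\beta_j$ with $E$ is then
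$e_1-e_j+O(|E|/N)$.

\step{Step 1: A spectral gap}
We use the inequality $\|\nabla v\|^2\ge\av{(Aw/w)v^2}$, valid for $w>0$ on a
domain on whose boundary $v$ vanishes. Let $v$ be odd in $x_2$. The function
$w=x_2$ on a hemisphere has $Aw/w=2+\beta x_1^2$. The function
$w=e^{-\beta x_1^2/4}$ on the sphere has $Aw/w\ge\frac\beta2(1-3x_1^2)$. Adding
the two resulting inequalities with weights $3$ and $2$ gives
\begin{equation}\label{eq:gap}
5\|\nabla v\|^2\ge\beta\|v\|^2 .
\end{equation}

\step{Step 2: An approximate eigenfunction}
A direct computation gives $A\phi=(\beta_2+6-2\beta_2x_2^2-2\beta_3x_3^2)\phi$.
Let $\ell=\av{\phi A\phi}/\|\phi\|^2$ and $\chi=A\phi-\ell\phi$, so that
$\av{\chi\phi}=0$. The moment bounds give $\ell=\beta+O(1)$,
$\partial_j\ell=\delta_{j2}+O(1/\beta)$, and
\begin{equation}\label{eq:chi}
\|\chi\|\le C\|\phi\|,\qquad\|x_j^2\chi\|+\|\partial_j\chi\|\le C\|\phi\|/\beta .
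\end{equation}
From $|\nabla\phi|^2=x_1^2+x_2^2-4\phi^2$ and~\eqref{eq:rot} we get
$\ell/\beta_2=1+2m_2/(m_1-m_2)-4/\beta_2$. By~\eqref{eq:moments},
\begin{equation}\label{eq:ell}
\frac\ell{\beta_2}=1-\frac{2+o(1)}\beta,\qquad
\partial_j\frac\ell{\beta_2}=\frac{2\delta_{j2}+o(1)}{\beta^2}.
\end{equation}

\step{Step 3: The remainder}
Let $v=A^{-1}\chi$ and $Z=\av{\chi v}/\|\phi\|^2$. By~\eqref{eq:gap}
and~\eqref{eq:chi}, we have $\|v\|\le C\|\phi\|/\beta$,
$\|\nabla v\|^2\le C\|\phi\|^2/\beta$ and $Z=O(1/\beta)$. Since
$A^{-1}\phi=(\phi-v)/\ell$ and $\av{\phi v}=-\av{\chi v}/\ell$,
\begin{equation}\label{eq:r12}
r_1=\frac{\beta_2}\ell\Big(1+\frac Z\ell\Big),\qquad
r_2=\frac{\beta_2^2}{\ell^2}\Big(1+\frac{2Z}\ell+\frac{\|v\|^2}{\|\phi\|^2}\Big).
\end{equation}
Hence $r_2/r_1^2=1+O(\beta^{-2})$.

It remains to estimate $\partial_jZ$. The function $v$ maximizes
$w\mapsto\av{2\chi w-|\nabla w|^2}$, and the maximum is $\av{\chi v}$. So
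$$\partial_j\av{\chi v}=2\av{v\,\partial_j\chi}
-\tfrac12\av{(x_j^2-m_j)(2\chi v-|\nabla v|^2)}.$$
Testing $Av=\chi$ against $x_j^2v$ gives
$$\av{x_j^2|\nabla v|^2}\le\|x_j^2\chi\|\,\|v\|+2\|v\|\,\|\nabla v\|
\le C\beta^{-3/2}\|\phi\|^2 .$$
All the other terms are $O(\beta^{-2})\|\phi\|^2$, and
$\partial_j\ln\|\phi\|^2=O(1/\beta)$. Therefore $\partial_jZ=O(\beta^{-3/2})$.

By~\eqref{eq:r12}, the expansions~\eqref{eq:ell} thus also hold for $1/r_1$. This
gives the formula for $\lambda_0$. Comparing~\eqref{eq:Lorig}
with~\eqref{eq:Lambda}, we obtain
$$k_1(e_1+e_2)+k_2e_1=\frac{2(e_1-e_2)}{\beta^2}+o(\beta^{-2})\,|E| .$$
In dimension three, $e_1$ and $e_2$ are independent. So $k_1\sim-2/\beta^2$ and
$k_2\sim4/\beta^2$, with $\beta\sim4N$. \qed

\end{document}
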